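\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\se}{\mathsf e}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Tridiagonal pairs of higher rank]{Tridiagonal pairs of higher rank and\\ $q$-Racah type multivariate functions}
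\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iliev and Terwilliger asked for all tridiagonal pairs of rank $M$, in which the two operators are replaced by $M$-dimensional commuting families. We construct such pairs with eigenvalues of $q$-Racah type in every rank and every diameter. They come from a two-boundary Hecke algebra, which for $M=1$ produces all the usual tridiagonal pairs of $q$-Racah type. Using explicit divided difference operators, we prove that the problem is wild for every $M\geq2$: with the diameter and generic $q$-Racah eigenvalues fixed, it contains the classification of irreducible pairs of matrices of all sizes. We also attach a tridiagonal pair to every rigid local system on the thrice-punctured sphere, and more generally to orthogonal families of them. The corresponding overlap coefficients are orthogonal bispectral matrix-valued functions of several variables.
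\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A tridiagonal (TD) pair consists of two diagonalizable operators, each block tridiagonal with respect to the eigenspaces of the other \cite{ITT01}. When all eigenspaces are lines it is a Leonard pair, and its overlap coefficients are $q$-Racah polynomials or limits of them. The TD pairs over $\C$ are classified \cite{INT11}. Once the eigenvalues are fixed, a pair of diameter $N$ depends on $N$ scalars, and its extreme eigenspaces are lines.

Functions of several variables enter the subject in two ways. One may allow multiplicities, as in \cite{BVZ17}. One may also keep the eigenspaces one-dimensional and replace each operator by a commuting family, as in \cite{IT12,I12,CZ23}. Baseilhac and Cramp\'e \cite{BC26} recently obtained bivariate $q$-Racah type functions of both kinds from the quantum loop algebra of $sl_2$. Their motivation was to find a common algebraic framework, and eventually a classification scheme, for such functions.

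Iliev and Terwilliger proposed a notion that combines the two extensions. It involves two $M$-dimensional commuting families whose joint eigenspaces, of any dimensions, are indexed by the lattice points of a simplex. We call these objects TD pairs of rank $M$. Problem 7.5 of \cite{IT12} is to find them all. The solutions in \cite{IT12,I12,CZ23} have one-dimensional eigenspaces, and are of Krawtchouk or ($q$-)Hahn type. For $M\ge2$ we know of no earlier treatment of the case with multiplicities.

\subsection{Goal \& main results}
We address this problem for eigenvalues of $q$-Racah type. This means that, up to an affine change, the joint eigenvalues are the elementary symmetric functions of $a_1q^{2\lambda_1},\dots,a_{M+1}q^{2\lambda_{M+1}}$, where $\lambda$ runs over the simplex. We obtain the following results.

$\bullet$ \emph{One algebra for all ranks.} The spherical part of any module over a two-boundary Hecke algebra $\cH_N$ carries two commuting families of $q$-Racah type, each tridiagonal with respect to the other (Theorem \ref{thm:sph}). In rank one, every TD pair of $q$-Racah type is obtained in this way (Proposition \ref{prop:rank1}).

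$\bullet$ \emph{The problem of Iliev and Terwilliger is wild for $M\geq2$.} Fix the rank $M\ge2$, any diameter, and generic eigenvalues of $q$-Racah type. To each pair of square matrices $(X,Y)$ of small norm, and of any size, we attach explicit operators. They form a TD pair if and only if $(X,Y)$ is irreducible, and they determine $(X,Y)$ up to simultaneous similarity (Theorem \ref{thm:wild}). So no list like that of \cite{INT11} exists in higher rank.

$\bullet$ \emph{A scheme of $q$-Racah type functions.} Each rigid local system on $\PP^1\setminus\{0,1,\infty\}$ with diagonalizable, nonscalar local monodromies gives TD pairs of $q$-Racah type of every diameter, with an invariant symmetric form. The same holds for orthogonal families of rigid systems (Theorem \ref{thm:rigid}). The overlap coefficients are orthogonal and bispectral (Corollary \ref{cor:over}). Katz's algorithm \cite{Ka96} therefore generates infinitely many families of such functions in each rank $M\ge2$.

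Several of our tools are borrowed. With one more relation, $\cH_N$ becomes a generalized double affine Hecke algebra of \cite{EGO06}. Modules coming from quantum groups appear in \cite{FS16,DR18}, and a Schur duality with coideal subalgebras in \cite{FL20}. Section \ref{sec:wild} combines Levelt's companion matrices \cite{BH89} with $R$-matrices of Cremmer--Gervais type \cite{CG90}, obtained by truncating the tensor space of \cite{KMS95}. Section \ref{sec:rigid} adapts the deformation method of \cite{EM05} and the local-to-global idea of \cite{E04}. Additive analogs of the modules in that section are constructed in \cite{EM05,Ga06,Mo10}, and \cite{EGO06} transports such modules by monodromy. What is new there is that they yield TD pairs. Connections between $q$-Racah polynomials, fusion matrices and Fuchsian systems also appear in \cite{Mi07,BHS17}.

\subsection{Outline}
Section \ref{sec:hecke} defines TD pairs of higher rank and relates them to $\cH_N$. Section \ref{sec:q1} treats $q=1$ and proves the irreducibility statement used afterwards. Section \ref{sec:wild} contains the explicit construction and the wildness theorem. Section \ref{sec:rigid} deals with rigid local systems and overlap coefficients. We end with some open questions.

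\medskip
\noindent{\bf Notations:} Unless stated otherwise, modules are finite-dimensional over $\C$. We fix $N\geq1$ and $n,m\geq2$, and put
\[
\kappa=q-q^{-1},\qquad \{l\}=1+q^2+\dots+q^{2l-2},\qquad
\II_n=\{\lambda\in\mathbb N^n\mid \lambda_1+\dots+\lambda_n=N\}.
\]
The unit vectors are $\epsilon_i$. We write $\lambda\sim\lambda'$ if $\lambda-\lambda'=\epsilon_i-\epsilon_j$ for some $i,j$, possibly equal. Nonzero scalars $q$, $a=(a_1,\dots,a_n)$, $b=(b_1,\dots,b_m)$ are \emph{admissible} if
\[
\{l\}\neq0\quad(1\le l\le N),\qquad a_i\neq q^{2l}a_j,\quad b_i\ne q^{2l}b_j\quad(i\neq j,\ |l|<N).
\]
The admissible parameters form an irreducible variety, which contains points with $q=1$.

\section{TD pairs of higher rank and the two-boundary Hecke algebra}\label{sec:hecke}

In this section we define TD pairs of $q$-Racah type in any rank. We then show that their eigenvalues and their tridiagonal structure follow from the relations of a Hecke algebra. The parameters are admissible throughout.

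\subsection{TD pairs of higher rank}

\begin{defn}\label{def:TD}
A \emph{TD pair of rank $(n-1,m-1)$ and diameter $N$} on $V\neq 0$ is a pair of subspaces $H,H^*\subset\End(V)$, of dimensions $n-1$ and $m-1$, such that:
\begin{enumerate}[label=(\roman*)]
\item each of $H$, $H^*$ consists of commuting diagonalizable operators;
\item the joint eigenspaces of $H$ can be labeled $V_\lambda$, $\lambda\in\II_n$, with $H^*V_\lambda\subset\sum_{\lambda'\sim\lambda}V_{\lambda'}$;
\item the joint eigenspaces of $H^*$ can be labeled $V^*_\mu$, $\mu\in\II_m$, with $HV^*_\mu\subset\sum_{\mu'\sim\mu}V^*_{\mu'}$;
\item only $0$ and $V$ are stable under both $H$ and $H^*$.
\end{enumerate}
\end{defn}
For $n=m=M+1$ these are the conditions of \cite[Problem 7.5]{IT12}, and we say that the rank is $M$. Rank one gives the usual TD pairs.

For $\lambda\in\II_n$, set
\[
\theta_i(\lambda;a)=\{\lambda_i\}\prod_{j\neq i}\frac{a_i-a_jq^{2\lambda_j}}{a_i-a_j}.
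\]
These are the coefficients of the partial fraction expansion
\begin{equation}\label{eq:gen}
\prod_{i=1}^n\frac{1-za_iq^{2\lambda_i}}{1-za_i}=1+(1-q^2)\sum_{i=1}^n\theta_i(\lambda;a)\frac{za_i}{1-za_i}.
\end{equation}
Letting $z\to\infty$ gives $\sum_i\theta_i=\{N\}$. Evaluating at the points $N\epsilon_j$ shows that the $\theta_i$ are linearly independent.

The $\theta_i$ also separate the points of $\II_n$. For $q^2=1$ this is clear, since $\theta_i=\lambda_i$. Otherwise, equal values at $\lambda$ and $\lambda'$ give a permutation $\sigma$ with $a_iq^{2\lambda_i}=a_{\sigma(i)}q^{2\lambda'_{\sigma(i)}}$. By admissibility, $\lambda_i=\lambda'_i$ if $\sigma(i)=i$, and $|\lambda_i-\lambda'_{\sigma(i)}|=N$ if $\sigma(i)\ne i$. Each of $\lambda,\lambda'$ has at most one entry $N$, so $\sigma$ is the identity or a transposition. In both cases $\lambda=\lambda'$.

\begin{defn}
A TD pair is of \emph{$q$-Racah type}, with parameters $(q,a,b)$, if $H$ is spanned by $A_1,\dots,A_{n-1}$ and $H^*$ by $A^*_1,\dots,A^*_{m-1}$, where
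\[
A_i|_{V_\lambda}=\theta_i(\lambda;a),\qquad A^*_k|_{V^*_\mu}=\theta_k(\mu;b).
\]
For $q=1$ we speak of \emph{Krawtchouk type}. Isomorphisms are required to intertwine each $A_i$ and each $A_k^*$.
\end{defn}
For $n=2$ and $q^2\ne1$, the eigenvalue $\theta_1$ is an affine function of $a_1q^{2\lambda_1}+a_2q^{2N-2\lambda_1}$. This is the usual $q$-Racah type, and admissibility says exactly that these $N+1$ numbers are distinct.

\subsection{The algebra $\cH_N$ and its spherical part}

\begin{defn}
The algebra $\cH_N$ is generated by $T_0,\dots,T_N$, with the braid relations of type $\widetilde C_N$,
\begin{gather*}
T_lT_{l+1}T_l=T_{l+1}T_lT_{l+1}\quad(1\le l\le N-2),\qquad T_lT_{l'}=T_{l'}T_l\quad(|l-l'|\geq2),\\
(T_0T_1)^2=(T_1T_0)^2,\qquad (T_{N-1}T_N)^2=(T_NT_{N-1})^2,
\end{gather*}
which are omitted if $N=1$, and the relations
\[
\prod_{i=1}^n(T_0-a_i)=0,\qquad (T_l-q)(T_l+q^{-1})=0\quad(0<l<N),\qquad\prod_{k=1}^m(T_N-b_k)=0.
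\]
\end{defn}

The elements $T_0,\dots,T_{N-1}$ satisfy the relations of the Ariki--Koike algebra $\cK_N$. Its Jucys--Murphy elements are $J_1=T_0$ and $J_{l+1}=T_lJ_lT_l$. We recall the following facts \cite{AK94,Ar94}.
\begin{enumerate}[label=(K\arabic*)]
\item $\cK_N$ is a product of matrix algebras indexed by the $n$-tuples of partitions of total size $N$. Restriction to $\cK_{N-1}$ removes one box in all possible ways.
\item Each simple module has a seminormal basis indexed by standard tableaux, in which the $T_l$ are regular functions of the admissible parameters. If $l$ lies in the $i$-th partition, in a box of content $t$, then $J_l$ acts by $a_iq^{2t}$.
\item At $q=1$ one has $\cK_N=(\C^n)^{\otimes N}\rtimes S_N$, with its usual seminormal modules.
\end{enumerate}
Statements (K1) and (K2) also hold over a local ring whose residue parameters are admissible.

Let $\se$ be the symmetrizer of the type $A$ Hecke algebra generated by $T_1,\dots,T_{N-1}$. Thus $\se^2=\se$ and $T_l\se=\se T_l=q\se$ for $0<l<N$. We call $\se\cM$ the \emph{spherical part} of a module $\cM$. Let $p_i$ and $p_k^*$ be the Lagrange polynomials with $p_i(a_j)=\delta_{ij}$ and $p^*_k(b_j)=\delta_{kj}$. We define
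\begin{equation}\label{eq:A}
A_i=\{N\}\,\se\,p_i(T_0)\,\se,\qquad A_k^*=\{N\}\,\se\,p_k^*(T_N)\,\se .
\end{equation}

\begin{thm}\label{thm:sph}
There are decompositions $\se=\sum_{\lambda\in\II_n}E_\lambda=\sum_{\mu\in\II_m}E^*_\mu$ into orthogonal idempotents of $\cH_N$ such that
\begin{gather}
A_i=\sum_\lambda\theta_i(\lambda;a)E_\lambda,\qquad A_k^*=\sum_\mu\theta_k(\mu;b)E_\mu^*,\label{eq:spec}\\
E_{\lambda'}A_k^*E_\lambda=0\quad(\lambda'\not\sim\lambda),\qquad E^*_{\mu'}A_iE^*_\mu=0\quad(\mu'\not\sim\mu).\label{eq:tri}
\end{gather}
Consequently, $\se\cM$ is a TD pair of $q$-Racah type whenever it is irreducible under the operators \eqref{eq:A} and no $E_\lambda$ or $E^*_\mu$ vanishes on it.
\end{thm}

\begin{proof}
The symmetry $T_l\leftrightarrow T_{N-l}$ exchanges the two families, so we treat the first one.

By (K2), the rank of $\se$ in a seminormal module does not depend on the parameters. At $q=1$, the restriction of that module to $S_N$ is induced from a tensor product of $n$ Specht modules. So the rank is $1$ if each partition has at most one row, and $0$ otherwise. Tuples of rows are the elements $\lambda\in\II_n$. Let $E_\lambda$ be the product of $\se$ with the central idempotent of $\cK_N$ labeled by $\lambda$.

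For a polynomial $f$ in the $J_l$, the symmetrization formula \cite[\S5.5]{M03} reads
\[
\se f\se=\frac1{\{1\}\cdots\{N\}}\sum_{w\in S_N}w\Big(f\prod_{l<l'}\frac{J_l-q^2J_{l'}}{J_l-J_{l'}}\Big)\,\se .
\]
Hence, for $t\ge1$, the element $\{N\}\se J_1^t\se$ is the one-row Hall--Littlewood polynomial $P_{(t)}(J_1,\dots,J_N;q^2)$ times $\se$. The generating function of these polynomials \cite[III, (2.10)]{M95} gives
\[
\se+(1-q^2)\sum_iA_i\frac{za_i}{1-za_i}=\prod_{l=1}^N\frac{1-q^2zJ_l}{1-zJ_l}\,\se .
\]
On the module labeled by $\lambda$, the $J_l$ take the values $a_iq^{2t}$ with $0\le t<\lambda_i$. The product therefore telescopes to the left side of \eqref{eq:gen}. This proves \eqref{eq:spec} for $q^2\neq1$, and by continuity for $q^2=1$.

By (K1), a vector in the image of $E_\lambda$ has $\cK_{N-1}$-components only of the types $\lambda-\epsilon_i$. The element $T_N$ commutes with $\cK_{N-1}$, so it preserves these types. A vector of $\cK_{N-1}$-type $\lambda-\epsilon_i$ is killed by $E_{\lambda'}$ unless $\lambda'=\lambda-\epsilon_i+\epsilon_j$ for some $j$. This proves \eqref{eq:tri}.
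\end{proof}

\subsection{The rank one case}

\begin{prop}\label{prop:rank1}
Let $n=m=2$. Every TD pair of $q$-Racah type and diameter $N$ is a composition factor of the spherical part of an $\cH_N$-module.
\end{prop}

\begin{proof}
Label the idempotents by $0,\dots,N$, and let $t_j$ be the trace of $E_0E_j^*$ in the given pair. By \cite{NT08a,NT08b}, $E_0$ has rank one there and $t_0t_N\neq0$. Moreover the $t_j$ determine the split sequence, which together with the eigenvalues determines the pair.

Now $\cH_N$ is the affine Hecke algebra of type $\widetilde C_N$, and $E_0$ is the symmetrizer of its finite part $\cK_N$. Let $C_j=E_0T_{w_j}E_0$, where $w_j$ is the translation by $(1^j,0^{N-j})$. By the Satake isomorphism \cite{Lu89,M03}, $E_0\cH_NE_0$ is the polynomial algebra on $C_1,\dots,C_N$, and $\cH_NE_0$ is a finitely generated module over it.

The orbit of the origin under the reflections $s_1,\dots,s_N$ is $\{0,1\}^N$. Therefore $E_0\langle T_1,\dots,T_N\rangle E_0$ has the basis $C_0=E_0,C_1,\dots,C_N$. Since $E_0=E_0\se=\se E_0$, this space is also spanned by the $N+1$ elements $E_0E_j^*E_0$, whose sum is $E_0$. As $\sum_jt_j=1$, there is a character $\chi$ of $E_0\cH_NE_0$ with $\chi(E_0E_j^*E_0)=t_j$.

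Put $\cM=\cH_NE_0\otimes_{E_0\cH_NE_0}\chi$, so that $\dim E_0\cM=1$. Take the composition factor of $\se\cM$ on which $E_0\ne0$. By Theorem \ref{thm:sph} it is a TD pair, and it has the traces $t_j$. It has diameter $N$, because $t_0t_N\neq0$ and the two diameters of a TD pair are equal \cite{ITT01}. So it is the given pair.
\end{proof}

\section{Local systems and TD pairs of Krawtchouk type}\label{sec:q1}

In this section $q=1$. We build $\cH_N$-modules from $\cH_1$-modules and prove that their spherical parts are irreducible. Both later constructions deform these modules.

An $\cH_1$-module is a space $U$ with two diagonalizable operators $x=T_0$ and $y=T_1$, whose eigenvalues are among the $a_i$ and the $b_k$. Equivalently, it is a local system on $\PP^1\setminus\{0,1,\infty\}$ with monodromies $x$, $y$ and $(xy)^{-1}$. We abbreviate $p_i=p_i(x)$ and $p_k^*=p_k^*(y)$. We call $U$ \emph{full} if all these projections are nonzero.

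\begin{lem}\label{lem:Lie}
If $U$ is full and irreducible, the Lie algebra $\fg$ generated by the $p_i$ and the $p_k^*$ is $\mathfrak{gl}(U)$.
\end{lem}

\begin{proof}
Since $U$ is irreducible, $\fg$ is the sum of $\C1$ and simple ideals, and $U$ is a tensor product of modules over these ideals. A semisimple element with nonzero components in two ideals has at least three eigenvalues. So each $p_i$ acts in a single tensor factor. As $p_ip_j=0$ for $i\neq j$, this factor does not depend on $i$. The same holds for the $p_k^*$, and the two factors agree because $\fg$ is not abelian. Thus $[\fg,\fg]$ is simple.

If $n=m=2$, then $U$ is irreducible under two projections, so $\dim U=2$ and we are done. By symmetry we may now assume $n\geq3$. Decompose
\[
\fg=\fg_0\oplus\bigoplus_{i\neq j}\fg_{ij},\qquad \fg_{ij}=\fg\cap\Hom(p_jU,p_iU),
\]
where $\fg_0$ is the centralizer of the $p_i$. Let $W\subset p_iU$ be nonzero and $\fg_0$-stable. Then $W\oplus\bigoplus_{j\neq i}\fg_{ji}W$ is $\fg$-stable, so it equals $U$. Hence $p_iU$ is irreducible under $\fg_0$, and $\fg_{ji}\,p_iU=p_jU$.

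By Schur's lemma, the center of the Levi subalgebra $\fg_0$ is spanned by the $p_i$. The weight spaces of $\fg$ with nonzero weight for the center of a Levi subalgebra are irreducible modules over that subalgebra \cite{Ko10}. For distinct $i,j,k$, the nonzero submodule $[\fg_{ij},\fg_{jk}]=\fg_{ij}\fg_{jk}$ is therefore equal to $\fg_{ik}$.

It follows that $\fg_{ij}\fg_{ji}\fg_{ik}\subset\fg_{ik}$. Multiplying on the right by $\fg_{kj}$ gives $\fg_{ij}\fg_{ji}\fg_{ij}\subset\fg_{ij}$. By induction on the length, every product $\fg_{i_0i_1}\fg_{i_1i_2}\cdots\fg_{i_{t-1}i_t}$ with $i_0\neq i_t$ lies in $\fg_{i_0i_t}$.

The Lie algebra generated by the $\fg_{ij}$ is a nonzero ideal of $[\fg,\fg]$, so it equals $[\fg,\fg]$. By Burnside's theorem, the associative algebra they generate is $\End(U)$. Comparing off-diagonal blocks gives $\fg_{ij}=\Hom(p_jU,p_iU)$, and these spaces generate $\mathfrak{sl}(U)$.
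\end{proof}

Let $U_1,\dots,U_d$ be $\cH_1$-modules and $N=N_1+\dots+N_d$ with $N_s\geq1$. Let $\Gamma$ be the set of maps $\gamma:\{1,\dots,N\}\to\{1,\dots,d\}$ that take each value $s$ exactly $N_s$ times. Then
\begin{equation}\label{eq:M0}
\cM_0=\bigoplus_{\gamma\in\Gamma}U_{\gamma(1)}\otimes\dots\otimes U_{\gamma(N)}
\end{equation}
is an $\cH_N$-module at $q=1$. Here $T_0$ acts by $x$ on the first factor, $T_N$ acts by $y$ on the last one, and the other $T_l$ exchange neighboring factors.

\begin{prop}\label{prop:Kraw}
If the $U_s$ are full, irreducible and pairwise nonisomorphic, then $\se\cM_0$ is a TD pair of Krawtchouk type. With $r_{s,i}=\dim p_iU_s$, its shape is
\begin{equation}\label{eq:shape}
\dim V_\lambda=\sum_{\substack{\lambda^1+\dots+\lambda^d=\lambda\\ |\lambda^s|=N_s}}\ \prod_{s=1}^d\prod_{i=1}^n\binom{\lambda^s_i+r_{s,i}-1}{\lambda^s_i},
\end{equation}
and similarly for $V^*_\mu$.
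\end{prop}

\begin{proof}
We have $\se\cM_0=\bigotimes_sS^{N_s}U_s$, and $A_i$, $A_k^*$ give the Lie algebra action of $p_i$, $p_k^*$. This yields \eqref{eq:shape}. For irreducibility, it suffices to show that the $p_i$ and $p_k^*$ generate $\bigoplus_s\mathfrak{pgl}(U_s)$.

Suppose they do not. By Lemma \ref{lem:Lie} and Goursat's lemma, there is an isomorphism $\mathfrak{pgl}(U_s)\to\mathfrak{pgl}(U_t)$, with $s\neq t$, that matches the generators. Suppose first that it is induced by a linear isomorphism. Two nontrivial projections that differ by a scalar are equal, so $U_s\cong U_t$, a contradiction. Otherwise $\dim U_s\geq3$, and the isomorphism has the form $\xi\mapsto-g\xi^{\mathsf T}g^{-1}$. Comparing eigenvalues gives $p_i|_{U_t}=1-g(p_i|_{U_s})^{\mathsf T}g^{-1}$. Summing over $i$ gives $n=2$, and likewise $m=2$. This forces $\dim U_s=2$, again a contradiction.
\end{proof}

\section{Divided difference operators and wildness}\label{sec:wild}

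In this section $m=n$. From an arbitrary $\cH_1$-module we construct an explicit $\cH_N$-module, for every $q$. We then show that, for $n\ge3$, the resulting TD pairs contain the classification of pairs of matrices.

\subsection{An explicit family of $\cH_N$-modules}
Let $(U,x,y)$ be an $\cH_1$-module and $P(\zeta)=\prod_i(\zeta-a_i)$. Then $P(\zeta)/(\zeta-x)$ is a monic polynomial of degree $n-1$ with coefficients in $\End(U)$. Consider the spaces of polynomials of bounded degree
\[
L=\C[\zeta]_{\le n-1},\qquad L(U)=U[\zeta]_{\le n-2}.
\]
Write $f_{\rm top}$ for the coefficient of $\zeta^{n-1}$ if $f\in L$, and of $\zeta^{n-2}$ if $f\in L(U)$. Define companion operators by
\begin{equation}\label{eq:K}
Kf=\zeta f-P(\zeta)f_{\rm top}\quad(f\in L),\qquad
Kf=\zeta f-\frac{P(\zeta)}{\zeta-x}f_{\rm top}\quad(f\in L(U)).
\end{equation}
Let $K'$ be defined in the same way with $(b,y)$ in place of $(a,x)$. Put $K^*=\omega K'\omega$, where $\omega f=\zeta^{n-1}f(1/\zeta)$ on $L$ and $\omega f=\zeta^{n-2}f(1/\zeta)$ on $L(U)$. The operators $K,K^*$ make $L$ and $L(U)$ into $\cH_1$-modules.

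We regard elements of a twofold tensor product as polynomials in $\zeta_1,\zeta_2$, and set
\[
f^\sigma=f(\zeta_2,\zeta_1),\qquad \partial f=\frac{f-f^\sigma}{\zeta_2-\zeta_1}.
\]
For $h\in L\otimes L$ and $(f,g)\in(L(U)\otimes L)\oplus(L\otimes L(U))$, define
\begin{equation}\label{eq:R}
\check Rh=qh^\sigma+\kappa\zeta_2\partial h,\qquad
\check R(f,g)=\big(g^\sigma+\kappa\zeta_2\partial f,\ f^\sigma+\kappa\partial(\zeta_2g)\big).
\end{equation}
If a polynomial has degree at most $n-1$ in each variable, its image under $\partial$ has degree at most $n-2$ in each variable. So $\check R$ respects the degree bounds.

\begin{prop}\label{prop:module}
For every $q\in\C^*$, the space
\[
\cM(U)=\bigoplus_{l=1}^NL^{\otimes(l-1)}\otimes L(U)\otimes L^{\otimes(N-l)}
\]
is an $\cH_N$-module. Here $T_0$ acts by $K$ on the first factor, $T_N$ by $K^*$ on the last factor, and $T_l$ by $\check R$ on the factors $l,l+1$.
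\end{prop}

\begin{proof}
\emph{The type $A$ relations.} Let $B$ be the span of the words in $v_0,v_1$ of length $N$ that contain $v_1$ once. It is a module over the type $A$ Hecke algebra, through the standard $R$-matrix
\[
v_0v_0\mapsto qv_0v_0,\qquad v_1v_0\mapsto v_0v_1,\qquad v_0v_1\mapsto v_1v_0+\kappa v_0v_1 .
\]
The affine Hecke algebra has the relation $T_1f=f^\sigma T_1+\kappa\zeta_2\partial f$, and similarly for the other $T_l$. So \eqref{eq:R} is the action on the induced module $\C[\zeta_1,\dots,\zeta_N]\otimes B\otimes U$. This gives the quadratic and braid relations for $T_1,\dots,T_{N-1}$. It also gives $\check R\zeta_1\check R=\zeta_2$ on polynomials of unbounded degree.

The polynomial relations for $T_0$ and $T_N$ are clear. Generators with $|l-l'|\geq2$ act on different factors, so they commute.

\emph{The relation $(T_0T_1)^2=(T_1T_0)^2$.} This relation concerns two factors and does not involve $y$. By diagonalizing $x$ we may assume $U=\C$. Then $Q=P/(\zeta-x)$ is a scalar polynomial dividing $P$.

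Let $\mathcal P$ be the space of all $h$ and all $(f,g)$, with no degree bounds, and let $\mathcal P_0\subset\mathcal P$ be the subspace where the bounds hold. Let $\cI\subset\mathcal P$ be defined by
\[
P(\zeta_1)\mid h,\qquad Q(\zeta_1)\mid f,\qquad P(\zeta_1)\mid g .
\]
The subspace $\cI+\check R\cI$ is stable under $\check R$. It is also stable under $\zeta_1$, because $\zeta_1\check R=(\check R-\kappa)\zeta_2$. On $\mathcal P_0$ we have $T_0\equiv\zeta_1$ modulo $\cI$. Since $\zeta_1$ commutes with $\check R\zeta_1\check R=\zeta_2$, the operator $(T_0T_1)^2-(T_1T_0)^2$ maps $\mathcal P_0$ into $\mathcal P_0\cap(\cI+\check R\cI)$. As $\mathcal P_0\cap\cI=0$, it is enough to prove
\begin{equation}\label{eq:claim}
F\in\cI\ \text{ and }\ \check RF\in\mathcal P_0+\cI\quad\Longrightarrow\quad\check RF\in\cI .
\end{equation}
To do so, we may subtract from $F$ any $F_0\in\cI$ such that $\check RF_0\in\cI$.

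Let $F=h$. Subtracting a multiple of $P(\zeta_1)P(\zeta_2)$, we may assume $\deg_{\zeta_2}h<n$. Suppose $h\neq0$, and let $\zeta_1^th_0(\zeta_2)$ be its leading term in $\zeta_1$, so that $t\geq n$. The coefficient of $\zeta_2^t$ in $\check Rh$ is $q^{-1}h_0(\zeta_1)$. It is not divisible by $P(\zeta_1)$, so $\check Rh\notin\mathcal P_0+\cI$.

Let $F=(f,g)$. If $g_0$ is a multiple of $P(\zeta_1)Q(\zeta_2)$, then $F_0=(-\kappa\partial(\zeta_2g_0),g_0)$ lies in $\cI$, and so does $\check RF_0=(g_0^\sigma,0)$. If $f_0$ is a multiple of $Q(\zeta_1)P(\zeta_2)$, then $(f_0,0)$ and $\check R(f_0,0)$ lie in $\cI$. Both statements use $Q\mid P$. We may therefore assume
\[
\deg_{\zeta_2}g\le n-2,\qquad \deg_{\zeta_2}f\le n-1 .
\]
Suppose $F\neq0$, and let $t_f,t_g$ be the degrees of $f,g$ in $\zeta_1$.
\begin{itemize}
\item If $t_f\geq t_g$, then $t_f\geq n-1$. In the second component of $\check RF$, only $f^\sigma$ contributes to the coefficient of $\zeta_2^{t_f}$. This coefficient is not divisible by $P(\zeta_1)$.
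\item If $t_g>t_f$, then $t_g\geq n$. In the first component, only $g^\sigma$ contributes to the coefficient of $\zeta_2^{t_g}$. This coefficient is not divisible by $Q(\zeta_1)$.
\end{itemize}
In both cases $\check RF\notin\mathcal P_0+\cI$. This proves \eqref{eq:claim}.

\emph{The other boundary.} Put $\bar f=f(1/\zeta_2,1/\zeta_1)$. The composite of $\omega\otimes\omega$ with the flip of the two factors is
\[
h\mapsto(\zeta_1\zeta_2)^{n-1}\bar h,\qquad(f,g)\mapsto(\zeta_1\zeta_2)^{n-2}(\zeta_2\bar g,\zeta_1\bar f).
\]
It commutes with \eqref{eq:R}, because $\overline{\partial f}=\zeta_1\zeta_2\,\partial\bar f$. It conjugates $K'\otimes1$ to $1\otimes K^*$. So the relation just proved, applied to $(b,y)$, gives $(T_{N-1}T_N)^2=(T_NT_{N-1})^2$.
\end{proof}

At $q=1$ the operator $\check R$ is the flip. Then $\cM(U)$ is a module of the form \eqref{eq:M0}, with spherical part $L(U)\otimes S^{N-1}L$. The next lemma shows that $L(U)$ has the same submodule structure as $U$.

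\begin{lem}\label{lem:sub}
Assume that $a_ib_k\neq1$ for all $i,k$, and that $xy-1$ is invertible. Then $L$ is irreducible, and the submodules of $L(U)$ are the $L(W)$, where $W$ is a submodule of $U$.
\end{lem}

\begin{proof}
The operator $(K^*)^{-1}$ is given by \eqref{eq:K} with $1/b_k$ and $y^{-1}$ in place of $a_i$ and $x$. In particular, the projection onto the $b_k$-eigenspace of $K^*$ factors through evaluation at $1/b_k$, and on $L$ these two maps have the same kernel. On $L$, both $K$ and $K^*$ have simple spectrum, and the eigenvectors $P/(\zeta-a_i)$ of $K$ vanish at no point $1/b_k$. So $L$ is irreducible.

Let $S\subset L(U)$ be a submodule. Put $W=\{f_{\rm top}\mid f\in S\}$, and let $W'\supset W$ be the span of all coefficients of all $f\in S$. The space $S$ is spanned by eigenvectors of $K$. These have the form
\begin{equation}\label{eq:eig}
f=\frac{P(\zeta)}{(\zeta-a_i)(\zeta-x)}\,w,\qquad p_iw=0,\qquad f_{\rm top}=w .
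\end{equation}
Hence $(\zeta-x)S\subset W[\zeta]$. In the same way, $(\zeta-y^{-1})S\subset W[\zeta]$. Subtracting gives $(x-y^{-1})W'\subset W$. Since $x-y^{-1}$ is invertible, $W'=W$. The two inclusions now show that $W$ is stable under $x$ and $y$, and $S\subset L(W)$.

Evaluating \eqref{eq:eig} at $1/b_k$ gives a nonzero multiple of $(1/b_k-x)^{-1}w$. So evaluation at $1/b_k$ maps $S$ onto $W$. Thus $S$ and $L(W)$ have the same projection onto each eigenspace of $K^*$, and $S=L(W)$.
\end{proof}

\subsection{Wildness}
Let $n\geq3$. Given two operators $X,Y$ on $W=\C^w$, define an $\cH_1$-module $U(X,Y)=W^3$ by
\[
x=\operatorname{diag}(a_1,a_2,a_3),\qquad y=b_1\pi+b_2(1-\pi),\qquad
\pi=\begin{pmatrix}1\\1\\1\end{pmatrix}\begin{pmatrix}\tfrac13+X&\ \tfrac13+Y&\ \tfrac13-X-Y\end{pmatrix}.
\]
Note that $\pi^2=\pi$. Set $V(X,Y)=\se\cM(U(X,Y))$. The idempotent $\se$ does not involve $X,Y$, and its rank does not depend on $q$. Therefore
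\[
V(X,Y)=\C^D\otimes W,\qquad D=3(n-1)\binom{N+n-2}{n-1}.
\]
The operators $A_i,A_k^*$ are $D\times D$ matrices whose entries are noncommutative polynomials in $X,Y$, independent of $w$. We can now state our first main result.

\begin{thm}\label{thm:wild}
Let $n\geq3$ and $N\geq1$. There is a dense Zariski open set of admissible $(q,a,b)$, and for each of its points a number $\varepsilon>0$, such that the following holds for matrices of any size and of operator norm at most $\varepsilon$.
\begin{enumerate}[label=(\roman*)]
\item The subspaces of $V(X,Y)$ stable under all $A_i,A_k^*$ are the $\C^D\otimes W'$, where $W'$ is stable under $X$ and $Y$.
\item $V(X,Y)$ is a TD pair of rank $n-1$, diameter $N$ and $q$-Racah type if and only if $(X,Y)$ is irreducible.
\item $V(X,Y)\cong V(X',Y')$ if and only if $(X,Y)$ and $(X',Y')$ are simultaneously similar.
\end{enumerate}
\end{thm}

\begin{proof}
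Let $\mathcal F=\C\langle X,Y\rangle$ be the free algebra, and $\mathfrak n$ the ideal generated by $X,Y$. Let $\mathcal S\subset\Mat_D(\mathcal F)$ be the algebra generated by the $A_i$ and $A_k^*$. Consider the condition
\begin{equation}\label{eq:surj}
\mathcal S\longrightarrow\Mat_D(\mathcal F/\mathfrak n^2)\quad\text{is surjective.}
\end{equation}
It says that the words in the $A_i,A_k^*$ span a space of the maximal dimension $3D^2$. So it is Zariski open in $(q,a,b)$.

\emph{Step 1: condition \eqref{eq:surj} holds somewhere.} Take $q=1$ and $U=U(0,0)=\C^3$, which is irreducible. Rescale $b$ so that the hypotheses of Lemma \ref{lem:sub} hold. Then $L$ and $L(U)$ are irreducible, of different dimensions. Both are full, because $x$ and $y$ each have at least two eigenvalues. By Proposition \ref{prop:Kraw} and Burnside's theorem, $\mathcal S$ maps onto $\Mat_D(\C)$.

The image of $\mathcal S$ in $\Mat_D(\mathcal F/\mathfrak n^2)$ therefore meets $\Mat_D(\mathfrak n/\mathfrak n^2)$ in $\Mat_D(\mathfrak n')$, for some subspace $\mathfrak n'\subset\mathfrak n/\mathfrak n^2$. Suppose that $\mathfrak n'$ is proper. Then it is killed by a substitution $(X,Y)=(\xi\epsilon,\eta\epsilon)$ with $\epsilon^2=0$ and $(\xi,\eta)\neq(0,0)$. Let $U_\epsilon$ be the corresponding first order deformation of $U$. The image of $\mathcal S$ in $\Mat_D(\C[\epsilon])$ is isomorphic to $\Mat_D(\C)$. Hence the deformation $L(U_\epsilon)\otimes S^{N-1}L$ is trivial.

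This means that there is an operator $G$ such that
\[
\dot p\otimes1=[G,\ p\otimes1+1\otimes p]\qquad\text{for all }p\in\{p_i,p_k^*\},
\]
where $\dot p$ is the first order variation of $p$ on $L(U)$. Taking the partial trace over $S^{N-1}L$ shows that the deformation $L(U_\epsilon)$ is trivial. By Lemma \ref{lem:sub} applied to $U_\epsilon$, the submodule $\epsilon U_\epsilon$ has a complementary submodule. So $U_\epsilon$ is trivial as well. This is impossible, because
\[
\tr(p_1\pi)=\tfrac13+\xi\epsilon,\qquad \tr(p_2\pi)=\tfrac13+\eta\epsilon .
\]
Thus \eqref{eq:surj} holds on a dense open set. We fix a point of this set.

\emph{Step 2: proof of} (i). Let $\mathcal G$ consist of $X$, $Y$ and the matrix units $e_{ij}$ of $\Mat_D(\C)$. By \eqref{eq:surj}, each $G\in\mathcal G$ is the sum of an element of $\mathcal S$ and a finite linear combination of terms $e_{ij}v$, where $v$ is a word in $X,Y$ of length at least $2$. Fix these expressions.

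Let $\Pi$ be the orthogonal projection onto an $\mathcal S$-stable subspace of $\C^D\otimes W$, and put $|G|=\|(1-\Pi)G\Pi\|$. This seminorm vanishes on $\mathcal S$ and satisfies
\[
|GG'|\le|G|\,\|G'\|+\|G\|\,|G'| .
\]
Let $\delta=\max_{G\in\mathcal G}|G|$, and assume $\|X\|,\|Y\|\le\varepsilon\le1$. For a word $v$ of length $t\geq2$ we get $|e_{ij}v|\le(t+1)\varepsilon\delta$. Hence $\delta\le C\varepsilon\delta$, where $C$ depends only on the fixed expressions and not on $w$. If $C\varepsilon<1$, then $\delta=0$. The subspace is then stable under $\Mat_D(\C)$, $X$ and $Y$. This proves (i), the converse inclusion being clear.

\emph{Step 3: proof of} (ii) \emph{and} (iii). The ranks of $E_\lambda$ and $E^*_\mu$ are constant in $(q,a,b,X,Y)$, and they are positive by \eqref{eq:shape}. So (ii) follows from (i) and Theorem \ref{thm:sph}. For (iii), apply (i) to $(X\oplus X',Y\oplus Y')$. The graph of an isomorphism $V(X,Y)\to V(X',Y')$ is a stable subspace. It therefore equals $\C^D\otimes W'$, where $W'$ is the graph of a simultaneous similarity.
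\end{proof}

Every pair of matrices can be rescaled to have norm at most $\varepsilon$. So a classification of TD pairs of rank $M\ge2$, even for one diameter and one generic choice of eigenvalues, would classify all irreducible pairs of matrices. In particular, in dimension $Dw$ there are families of pairwise nonisomorphic TD pairs that depend on $w^2+1$ parameters.

\section{Rigid local systems \& overlap coefficients}\label{sec:rigid}

In this section $n$ and $m$ are again arbitrary. We deform the TD pairs of Proposition \ref{prop:Kraw} when the $U_s$ are rigid and mutually orthogonal. We then describe the overlap coefficients and give examples.

\subsection{TD pairs attached to rigid local systems}
Consider $\cH_1$-modules on which $(xy)^{-1}$ is diagonalizable, with eigenvalues among distinct scalars $c=(c_1,\dots,c_h)$. Write $u=(u_\nu)$ for the list $(a,b,c)$, and $p_\nu$ for the corresponding spectral projections of $x$, $y$ and $(xy)^{-1}$. The \emph{type} of $U$ is $\alpha=(r_\nu)$, where $r_\nu=\dim p_\nu U$. We put $u^\alpha=\prod_\nu u_\nu^{r_\nu}$ and
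\[
(\alpha,\alpha')=\sum_\nu r_\nu r'_\nu-rr',\qquad r=\dim U=\tfrac13\sum_\nu r_\nu .
\]
Let $j$ be the inclusion of $\PP^1\setminus\{0,1,\infty\}$ into $\PP^1$. For irreducible $U,U'$, the sheaf $j_*\mathcal Hom(U,U')$ has Euler characteristic $(\alpha,\alpha')$. Its $H^0$ and $H^2$ have dimension $1$ if $U\cong U'$, and vanish otherwise. An irreducible $U$ is \emph{rigid} if $(\alpha,\alpha)=2$. It is then determined by its eigenvalues and its type \cite[Ch.\,1]{Ka96}. The types of rigid systems are generated by Katz's algorithm, and correspond to real roots of star-shaped graphs \cite{CB04,O08}.

Let $U_1,\dots,U_d$ be full irreducible modules with eigenvalues $u^0$, and with types $\alpha_s=(r_{s,\nu})$ such that
\begin{equation}\label{eq:orth}
(\alpha_s,\alpha_t)=2\delta_{st}.
\end{equation}
The $\alpha_s$ are then linearly independent. Let $N=N_1+\dots+N_d$ with $N_s\geq1$. On the torus with coordinates $(q,u)$, consider the characters
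\[
\varphi_s=q^{2N_s-2}u^{\alpha_s}.
\]
Taking determinants on $U_s$ shows that $\varphi_s=1$ at the point $o=(1,u^0)$. Let $Z$ be the connected component of $\{\varphi_1=\dots=\varphi_d=1\}$ that contains $o$. Since the $\alpha_s$ are independent, $q$ is not constant on $Z$. Our second main result is the following.

\begin{thm}\label{thm:rigid}
For $(q,a,b,c)$ in a dense Zariski open subset of $Z$, there is an $\cH_N$-module whose spherical part $V$ is a TD pair of $q$-Racah type with the shape \eqref{eq:shape}. Moreover, $V$ has a nondegenerate symmetric bilinear form for which all $A_i$ and $A_k^*$ are self-adjoint.
\end{thm}

For $d=1$, the vector $\alpha_1$ is primitive because $(\alpha_1,\alpha_1)=2$. Then $Z$ is the whole hypersurface $\varphi_1=1$, and it projects onto all $(q,a,b)$. So each rigid type gives TD pairs of every diameter, for generic $(q,a,b)$.

\subsection{Proof of Theorem \ref{thm:rigid}}
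Let $\mathcal C\subset\operatorname{Sym}^N\PP^1=\PP^N$ be the space of $N$-element subsets of $\PP^1\setminus\{0,1,\infty\}$. It is the complement of the discriminant and three hyperplanes. Its fundamental group is the braid group of type $\widetilde C_N$ \cite{Al02}. The elements $T_1,\dots,T_{N-1}$ are meridians of the discriminant, and $T_0$, $T_N$, $(J_NT_N)^{-1}$ are meridians of the three hyperplanes.

Let $R$ be an Artin local $\C$-algebra, with parameters $(q,u)$ in $R$ that reduce to $o$. A \emph{Hecke system} over $R$ is a local system of finite free $R$-modules on $\mathcal C$ with the following property. Meridians of the discriminant satisfy the quadratic Hecke relation, and meridians of the hyperplanes are annihilated by the polynomials with roots $a$, $b$ and $c$ respectively. Its fiber is in particular an $\cH_N$-module. The module $\cM_0$ of \eqref{eq:M0} is a Hecke system over $\C$.

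\begin{lem}\label{lem:det}
If $\cM_0$ lifts to a Hecke system over $R$, then $\varphi_s=1$ in $R$ for all $s$.
\end{lem}

\begin{proof}
Choose disjoint discs around $0,1,\infty$, and labels $\nu_1,\dots,\nu_{N-1}$. For $l<N$, place the $l$-th point in the disc around the puncture to which $\nu_l$ belongs. Within each disc, let the distance to the puncture increase with $l$. Let $\xi_l$ be the monodromy of the $l$-th point along its circle around the puncture.

The $\xi_l$ commute with each other, and with the motions of the $N$-th point outside the discs. Let $W$ be the direct summand of the fiber on which every $\xi_l-u_{\nu_l}$ is nilpotent. It reduces to the image of $\Pi=\prod_{l<N}p_{\nu_l}^{(l)}$ in $\cM_0$, where a superscript indicates the tensor factor. The loops of the $N$-th point around the three discs preserve $W$, and their product is $1$. So the product of their determinants on $W$ is $1$.

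Each of these three loops is the last Jucys--Murphy element of the Ariki--Koike algebra at its puncture. By (K2), it is diagonal in a seminormal basis, with entries $u_\nu q^{2t}$. By (K3), the reduction of such a basis vector is fixed by $p_\nu^{(N)}$. On the image of $\Pi$, the content $t$ is its eigenvalue under $\sum_l(l\,N)p^{(N)}_{\nu_l}$, where $l$ runs over the points in that disc and $(l\,N)$ is the transposition. Multiplying the three determinants, we obtain
\[
\prod_\nu u_\nu^{\tr(p_\nu^{(N)}\Pi)}\cdot q^{\,2\sum_{l<N}\tr((l\,N)p^{(N)}_{\nu_l}\Pi)}=1,
\]
where the traces are taken on $\cM_0$.

Put $\rho(\gamma)=\prod_{l<N}r_{\gamma(l),\nu_l}$ and $k_s=\sum_{\gamma(N)=s}\rho(\gamma)$. Then
\[
\tr\big(p_\nu^{(N)}\Pi\big)=\sum_sk_sr_{s,\nu},\qquad
\tr\big((l\,N)p_{\nu_l}^{(N)}\Pi\big)=\sum_{\gamma(l)=\gamma(N)}\rho(\gamma).
\]
The sum of the second expression over $l<N$ is $\sum_sk_s(N_s-1)$. Thus $\prod_s\varphi_s^{k_s}=1$.

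The vectors $(k_s)$, for all choices of the labels, span $\C^d$. To see this, introduce variables $z_\nu$ and the linearly independent forms $\Lambda_s=\sum_\nu r_{s,\nu}z_\nu$. The generating function $\sum k_s\,z_{\nu_1}\cdots z_{\nu_{N-1}}$, summed over the labels, is a positive multiple of $\Lambda_s^{-1}\prod_t\Lambda_t^{N_t}$. These $d$ polynomials are linearly independent. Since each $\varphi_s-1$ is nilpotent, taking logarithms gives $\varphi_s=1$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $R'\to R$ be a surjection of Artin local algebras whose kernel $I$ is killed by the maximal ideal. Suppose that the parameters in $R'$ satisfy $\varphi_s=1$ for all $s$. Then every Hecke system $\cM$ over $R$ that reduces to $\cM_0$ lifts to $R'$, uniquely up to isomorphism of lifts.
\end{lem}

\begin{proof}
\emph{Local lifts.} For the moment, let the parameters in $R'$ be arbitrary. Each point of $\PP^N$ has a basis of neighborhoods that are products of symmetric powers of discs. On such a neighborhood, Hecke systems are modules over a tensor product of Ariki--Koike algebras and type $A$ Hecke algebras. By (K1), this tensor product is a product of matrix algebras over $R'$. So lifts of $\cM$ exist locally, and any two are locally isomorphic.

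The sheaf of automorphisms of a lift is $\mathcal E\otimes I$, where $\mathcal E$ is the direct image of $\mathcal End(\cM_0)$ from $\mathcal C$ to $\PP^N$. Thus the lifts form a gerbe with abelian band $\mathcal E\otimes I$. Its class in $H^2(\PP^N,\mathcal E)\otimes I$ vanishes if and only if a global lift exists. In that case the isomorphism classes of lifts form a torsor under $H^1(\PP^N,\mathcal E)\otimes I$; see \cite[\S5.2]{Br93}. The class is functorial in the extension $R'\to R$ with its parameters.

\emph{Cohomology.} Removing the diagonals from a product of discs and punctured discs does not change the sections of a local system. So $\mathcal E$ is the $S_N$-invariant part of the direct image, under the finite map $(\PP^1)^N\to\PP^N$, of
\[
\bigoplus_{\gamma,\gamma'\in\Gamma}j_*\mathcal Hom(U_{\gamma(1)},U_{\gamma'(1)})\boxtimes\dots\boxtimes j_*\mathcal Hom(U_{\gamma(N)},U_{\gamma'(N)}).
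\]
By \eqref{eq:orth}, the sheaf $j_*\mathcal Hom(U_s,U_t)$ has no cohomology if $s\neq t$. If $s=t$, its cohomology is that of the constant summand $\C$. The K\"unneth formula gives
\[
H^\bullet(\PP^N,\mathcal E)=H^\bullet(\PP^{N_1}\times\dots\times\PP^{N_d},\C).
\]
Hence $H^1=0$, which proves uniqueness, and $\dim H^2=d$.

\emph{The obstruction vanishes.} Let $\mathfrak t$ be the tangent space of the parameter torus at $o$. For the extension $\C[\epsilon]/(\epsilon^2)\to\C$, the obstruction is a linear map $\operatorname{ob}:\mathfrak t\to H^2$. Lemma \ref{lem:det} gives $\ker\operatorname{ob}\subset\bigcap_s\ker d\varphi_s$, and the right side has codimension $d=\dim H^2$. So $\operatorname{ob}$ is surjective, and the two kernels are equal.

Return to $R'\to R$. Changing the parameters by $\tau\in\mathfrak t\otimes I$ adds $\operatorname{ob}(\tau)$ to the obstruction. This follows from functoriality and the isomorphism $R'\times_RR'\cong R'\times_\C(\C\oplus I)$. By surjectivity, we can choose $\tau$ so that the new obstruction is zero. By Lemma \ref{lem:det}, the new parameters satisfy $\varphi_s=1$. The old ones do as well, so $d\varphi_s(\tau)=0$ for all $s$. Hence $\operatorname{ob}(\tau)=0$, and the original obstruction was already zero.
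\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:lift}, $\cM_0$ has a unique lift $\cM$ over the completed local ring $\widehat{\mathcal O}$ of $Z$ at $o$.

We first construct the bilinear form. The transposed pair $(x^{\mathsf T},y^{\mathsf T})$ on $U_s^*$ has the same eigenvalues and type as $U_s$, so it is isomorphic to $U_s$. Thus $x$ and $y$ are self-adjoint for a nondegenerate form on $U_s$. By Schur's lemma, this form is symmetric or skew. Suppose it is skew. Then $\langle\cdot,y\,\cdot\rangle$ is skew too, and $xy$ is self-adjoint for it. So all the $r_{s,\nu}$ are even, and $4$ divides $(\alpha_s,\alpha_s)=2$, which is absurd.

The forms on the $U_s$ are therefore symmetric. They give a nondegenerate symmetric form on $\cM_0$ for which all $T_l$ are self-adjoint. Now transposing the matrices $T_l$ of a Hecke system gives a Hecke system with the same parameters. Indeed, the relations of $\cH_N$ are invariant under reversal of words, and the reversal of $J_NT_N$ is its conjugate $T_NJ_N$. By the uniqueness in Lemma \ref{lem:lift}, the form on $\cM_0$ lifts to a form on $\cM$ for which all $T_l$ are self-adjoint. Its symmetric part has the same properties.

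Let $\mathcal X$ be the scheme of finite type whose points consist of an admissible point of $Z$, matrices $T_0,\dots,T_N$ of size $\dim\cM_0$ satisfying the relations of a Hecke system, and a nondegenerate symmetric form making them self-adjoint. We also impose two open conditions: the $E_\lambda$ and $E_\mu^*$ have the same ranks as in $\cM_0$, and the $A_i,A_k^*$ generate all endomorphisms of the spherical part. By Proposition \ref{prop:Kraw}, these hold for $\cM_0$.

So $\cM$ defines a morphism $\operatorname{Spec}\widehat{\mathcal O}\to\mathcal X$ over $Z$, and $\mathcal X\to Z$ is dominant. By Chevalley's theorem, its image contains a dense open set. At each point of $\mathcal X$, Theorem \ref{thm:sph} gives the TD pair. Since $\se$ is self-adjoint, the form restricts to a nondegenerate form on the spherical part, and the operators \eqref{eq:A} are self-adjoint.
\end{proof}

\subsection{The overlap coefficients}
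In Theorem \ref{thm:rigid}, the spaces $V_\lambda$ are mutually orthogonal, and so are the spaces $V^*_\mu$. Choose an orthonormal basis of each, and write these bases as rows $\mathbf v_\lambda$ and $\mathbf v^*_\mu$. The overlap coefficients are the rectangular matrices $S_\mu(\lambda)$ defined by
\[
\mathbf v^*_\mu=\sum_{\lambda\in\II_n}\mathbf v_\lambda\,S_\mu(\lambda).
\]
Let $(A_i)_{\mu'\mu}$ be the blocks of $A_i$ in the basis $\mathbf v^*$, and $(A_k^*)_{\lambda\lambda'}$ the blocks of $A_k^*$ in the basis $\mathbf v$.

\begin{cor}\label{cor:over}
The overlap coefficients satisfy the recurrence relations, difference equations and orthogonality relations
\begin{gather*}
\theta_i(\lambda;a)\,S_\mu(\lambda)=\sum_{\mu'\sim\mu}S_{\mu'}(\lambda)\,(A_i)_{\mu'\mu},\qquad
\theta_k(\mu;b)\,S_\mu(\lambda)=\sum_{\lambda'\sim\lambda}(A_k^*)_{\lambda\lambda'}\,S_\mu(\lambda'),\\
\sum_\lambda S_\mu(\lambda)^{\mathsf T}S_{\mu'}(\lambda)=\delta_{\mu\mu'}.
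\end{gather*}
The relations on the first line determine $S$ up to one overall constant.
\end{cor}

\begin{proof}
Apply $A_i$ and $A_k^*$ to the definition of $S$, and use \eqref{eq:tri}. Orthogonality holds because both bases are orthonormal. A solution of the first line is an endomorphism of $V$ that commutes with all $A_i,A_k^*$. By Schur's lemma it is a scalar.
\end{proof}

\begin{example}
Let $n=m=2$. The $U_s$ are then Gauss hypergeometric systems. Two nonisomorphic ones have different values of $\tr(xy)$ and the same $\det(xy)$, so they share no eigenvalue at $\infty$. Hence \eqref{eq:orth} is automatic, and \eqref{eq:shape} gives the character $\prod_s(1+t+\dots+t^{N_s})$. For $d=2$ and $N_s=2j_s$, this is the character of the TD pairs in \cite[Sec.\,4.1]{BC26}.
\end{example}

\begin{example}
The system of ${}_nF_{n-1}$ has type $(1^n;\,1^n;\,n-1,1)$ \cite{BH89}. With $d=1$, all eigenspaces are lines. We obtain Leonard pairs of rank $n-1$ and $q$-Racah type, which satisfy all the conditions of \cite[Problem 7.1]{IT12}.
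\end{example}

\begin{example}
For $t\geq1$, take the multiplicities $(t+1,t,t)$ at all three punctures. Katz's algorithm sends them to $(t,t,t-1)$, then to $(t,t-1,t-1)$, and finally to $(1,0,0)$. So this type is rigid. It gives TD pairs of rank $2$ and diameter $N$, with an invariant form, of dimension $\binom{N+3t}{N}$. For $t\geq2$, none of their eigenspaces is a line. In rank one the extreme eigenspaces are always lines.
\end{example}

\section{Concluding remarks}

We close with three questions that remain open.

Firstly, Theorems \ref{thm:wild} and \ref{thm:rigid} hold on dense open sets of parameters, which we have not described. In rank one the excluded values are given by $q$-strings \cite[Sec.\,4.1]{BC26}. In higher rank we expect conditions indexed by roots of the star-shaped graph.

Secondly, we have not proved that every TD pair of $q$-Racah type comes from $\cH_N$ when the rank is at least two. Proposition \ref{prop:rank1} relies on the commutativity of $E_0\cH_NE_0$, which is special to rank one. Theorem \ref{thm:wild} rules out a list of all pairs, but it leaves room for an intrinsic description of those that come from $\cH_N$.

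Thirdly, the overlap coefficients of \cite{BC26} are entangled products of $q$-Racah polynomials, whereas those of Corollary \ref{cor:over} are characterized here by their bispectral equations. Closed formulas might follow from a lift of Katz's middle convolution to $\cH_N$-modules. The construction of Proposition \ref{prop:module} suggests how such a lift could look.

\end{document}
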